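\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{url}
\usepackage{hyperref}
\usepackage[margin=25truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathscr O}
\newcommand{\Rt}{\mathscr R}
\newcommand{\Kt}{\mathscr K}
\newcommand{\XX}{\mathscr X}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}[1]{\{#1\}_{\mathrm{sb}}}
\newcommand{\one}{\mathbf 1}

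\title[Hypersurfaces in Grassmannian varieties via multiple points]{Stable rationality of hypersurfaces in Grassmannian varieties via multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The motivic method of Nicaise--Shinder, Kontsevich--Tschinkel and Nicaise--Ottem obstructs stable rationality by means of degenerations.

Yoshino built such degenerations from tropical compactifications of sch\"on affine varieties. He deduced that a very general hypersurface of degree $d$ in $\Gr_\CC(2,n)$ is not stably rational as soon as the same is true in $\PP^{2n-5}_\CC$.

We give a short proof of this theorem. Its only constructions are a blow-up of finitely many points and a pencil of divisors. It remains valid when $\Gr_\CC(2,n)$ is replaced by any smooth projective variety of dimension $N\geq 3$ and degree at least $2$, and $\PP^{2n-5}_\CC$ by $\PP^{N-1}_\CC$.
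\end{abstract}
\maketitle

\section{Introduction}

\subsection{The motivic method and the main theorem}
A variety $X$ is stably rational if $X\times\PP^m$ is rational for some $m\geq0$. Deciding which hypersurfaces have this property is a classical problem. For hypersurfaces in projective space, the following results are now available.

\begin{proposition}\label{prop: known}
A very general hypersurface of degree $d$ in $\PP^{k+1}_\CC$ is not stably rational in each of these cases:
\begin{itemize}
\item[(a)] $k\geq3$ and $d\geq 2+\log_2k$ \textup{(\cite[Corollary 1.2]{S19})}.
\item[(b)] $k\geq1$ and $d\geq4$ \textup{(the preprints \cite{H26} for $d\geq5$ and \cite{BBPZ26} for $d=4$)}.
\end{itemize}
\end{proposition}

The motivic method (\cite{NS19}, \cite{KT19}, \cite{NO21}) can carry such results over to other varieties. We recall the two general facts on which it rests. Let $\ZZ[\SB_\CC]$ be the free abelian group generated by the stable birational classes $\cl{X}$ of complex varieties, and let $\one$ be the class of a point. Put
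\[
\Rt=\bigcup_{l>0}\CC[[t^{1/l}]],\qquad \Kt=\bigcup_{l>0}\CC((t^{1/l})).
\]
The field $\Kt$ is algebraically closed.

\begin{proposition}\label{prop: input}\leavevmode
\begin{itemize}
\item[(a)] \textup{(\cite[Corollary 4.1.5]{NS19}; see also \cite[Corollary 2.7]{NO22}.)}
Let $Y\to U$ be a smooth proper morphism to a complex variety. The scheme points of $U$ over which the geometric fibers are stably rational form a countable union of closed subsets.
\item[(b)] \textup{(\cite[Corollary 3.3.5]{NO21}; see \cite[Example 2.2 and Corollary 2.6]{NO22}.)}
Let $\XX$ be a proper $\Rt$-scheme which Zariski locally admits a smooth $\Rt$-morphism to one of
\[
\Spec\Rt,\qquad \Spec\Rt[x,y]/(xy-t),\qquad \Spec\Rt[x,y,z]/(xy-tz).
\]
If $\XX_\Kt$ is smooth and stably rational over $\Kt$, then
\[
\sum_S(-1)^{\operatorname{codim}(S,\XX_\CC)}\cl{S}=\one\quad\text{in }\ZZ[\SB_\CC].
\]
Here $S$ runs over the strata of the closed fiber $\XX_\CC$, that is, the connected components of intersections of one or more of its irreducible components.
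\end{itemize}
\end{proposition}

Part (b) is a special case of the formula for the stable birational volume of a strictly toroidal model. Our purpose is to derive the following theorem of Yoshino (\cite[Theorem 1.3]{Y25}, first obtained in \cite{Y24}) from Proposition \ref{prop: input} and Bertini's theorem alone. As in \cite[Section 6]{Y25}, we have $n\geq4$, and degrees refer to the Pl\"ucker embedding.

\begin{theorem}[See Theorem \ref{thm: Grassmannian}]\label{thm: main}
Let $n\geq4$ and $d\geq1$. Suppose that a very general hypersurface of degree $d$ in $\PP^{2n-5}_\CC$ is not stably rational. Then neither is a very general hypersurface of degree $d$ in $\Gr_\CC(2,n)$.
\end{theorem}

The proof uses almost nothing about the Grassmannian, and it gives the following statement.

\begin{theorem}[See Theorem \ref{thm: general}]\label{thm: main general}
Let $G\subset\PP^M_\CC$ be a smooth projective variety of dimension $N\geq3$ and degree at least $2$. Suppose that, for some $1\leq m\leq d$, a very general hypersurface of degree $m$ in $\PP^{N-1}_\CC$ is not stably rational. Then a very general hypersurface of degree $d$ in $G$ is not stably rational.
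\end{theorem}

By Proposition \ref{prop: known}(b), the conclusion holds for all such $G$ and all $d\geq4$ (Corollary \ref{cor: bounds}). Proposition \ref{prop: known} is used only for that corollary.

\subsection{The difficulty in the earlier proof}
The proof in \cite{Y25} uses one degeneration, in which a hypersurface of $\PP^{2n-5}_\CC$ occurs as a stratum. Besides the results recalled in Proposition \ref{prop: input}, it needs three things.
\begin{itemize}
\item[1.] \emph{A model.} This comes from a theory of tropical compactifications of hypersurfaces in sch\"on affine varieties (\cite[Sections 3--5]{Y25}). In \cite{Y24}, mock toric varieties play this role.
\item[2.] \emph{Its strata.} These are found by an explicit computation of a fan, for a weight function adapted to the Pl\"ucker relations (\cite[Proposition 6.3]{Y25}).
\item[3.] \emph{Absence of cancellation.} Several strata have unknown stable birational type. They are kept fixed while the distinguished stratum moves, and one applies the theorem on variation of stable birational types (\cite{Sh19}, \cite[Corollary 4.2]{NO22}).
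\end{itemize}

\subsection{The contribution of this paper}
We replace these three steps as follows.
\begin{itemize}
\item[I.] We blow up the $e=\deg G$ points of a general linear section of $G$, with exceptional divisor $E$. Hypersurfaces of degree $d$ with multiplicity at least $m$ at these points give a linear system $\dd_m$ on the blow-up. For a general $D\in\dd_m$, our model is a pencil in $\dd_{m-1}$ through $D+E$.
\item[II.] The strata can be read off at once. They are the components of $D$, together with $e$ copies of $\PP^{N-1}_\CC$ and a hypersurface $Z_i$ of degree $m$ in each copy.
\item[III.] If the general member of $\dd_{m-1}$ is stably rational, we obtain
\[
\cl{D}+(e-1)\one=\cl{Z_1}+\dots+\cl{Z_e}.
\]
Since $e\geq2$, some $Z_i$ is stably rational. As each $Z_i$ can be taken very general, all smooth hypersurfaces of degree $m$ in $\PP^{N-1}_\CC$ are stably rational. The same equation then shows that $D$ is stably rational, so we can continue up to $m=d$.
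\end{itemize}
No tropical geometry, no computation in Pl\"ucker coordinates and no variation theorem is involved.

\subsection{Earlier work on hypersurfaces in Grassmannian varieties}
Apart from \cite{Y24} and \cite{Y25}, the closest results known to us are these.
\begin{itemize}
\item Nicaise and Ottem \cite[Section 7]{NO22} passed from hypersurfaces to complete intersections in projective space. This includes hypersurfaces in quadrics, such as $\Gr_\CC(2,4)$.
\item Ottem \cite[Theorem 0.1]{O} proved that a very general hypersurface of degree at least $3$ in $\Gr_\CC(2,5)$ is not stably rational. We do not recover his cubic case.
\item Lange and Zhang \cite[Theorem 1.4]{LZ25} excluded a decomposition of the diagonal for a very general hypersurface of degree $d\geq4$ in $\Gr_\CC(r,n)$ when $4\leq r(n-r)\leq(d+1)2^{d-4}$. In that range their conclusion is stronger than ours. Their argument starts from particular hypersurfaces, rather than from the hypothesis of Theorem \ref{thm: main}.
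\end{itemize}

\subsection{Outline of the paper}
Section 2 fixes conventions. Section 3 restates Proposition \ref{prop: input} in terms of linear systems. Section 4 contains the induction on the multiplicity, and Section 5 specializes the result to Grassmannian varieties.

\subsection{Relationship with other degeneration arguments}
The material of Section 3 is standard; the pencil used there is that of \cite[Example 2.3]{NO22}. Preventing cancellation by making stably irrational strata occur twice with the same sign is an idea from the work on quartic fivefolds in \cite{NO22} and quartic sixfolds in \cite{O26}. Chains of two-component degenerations are used in place of one large degeneration in \cite{LS25} and \cite{LZ25}. Finally, Yoshino's distinguished stratum is defined by a form in $2n-4$ Pl\"ucker coordinates which are local parameters at a point. Reading it as a projectivized tangent cone suggested our construction. What we add is the use of several such points at once, together with the induction on their multiplicity.

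\section{Notation}
Our conventions are listed below.
\begin{itemize}
\item The ground field is $\CC$ unless another one is named. Varieties are integral. In particular, stable rationality includes irreducibility.
\item Smooth divisors may be disconnected. For a smooth scheme $Y$ of finite type, $\cl{Y}$ is the sum of the classes of its components. Its coefficients are nonnegative, and $\cl{Y}=\one$ exactly when $Y$ is stably rational.
\item Linear systems need not be complete. A property holds for a \textbf{general} (resp.\ \textbf{very general}) member if it holds outside a proper closed subset (resp.\ a countable union of proper closed subsets). Since $\CC$ is uncountable, such a union never contains all complex points of a variety.
\item A \textbf{hypersurface of degree $d$} in a variety $G\subset\PP^M$ is the divisor cut out by a form of degree $d$ which does not vanish identically on $G$.
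\end{itemize}

\section{Stably rational linear systems}
In this section, $W$ is a smooth projective variety and $\dd$ is a base point free linear system of nonzero divisors on $W$.

\subsection{Definition and a dichotomy}
We first record that only two behaviors are possible for the members of $\dd$.

\begin{definition}
The system $\dd$ is \textbf{stably rational} if its general member is stably rational.
\end{definition}

\begin{proposition}\label{prop: dichotomy}\leavevmode
\begin{itemize}
\item[(a)] If $\dd$ is stably rational, then every smooth member of $\dd$, over $\CC$ or over $\Kt$, is stably rational over that field.
\item[(b)] If $\dd$ is not stably rational, then a very general member of $\dd$ is not stably rational.
\end{itemize}
\end{proposition}

\begin{proof}
By Bertini's theorem, the smooth members form a dense open subset $U\subset\dd$. The universal divisor is smooth and proper over $U$. By Proposition \ref{prop: input}(a), the locus of its stably rational geometric fibers is a countable union of closed subsets $A_j\subset U$.
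\begin{itemize}
\item[(a)] The $A_j$ cover the complex points of a dense open subset of $U$. Hence some $A_j$ equals $U$.
\item[(b)] No $A_j$ equals $U$, so a very general member lies in $U\setminus\bigcup_jA_j$.\qedhere
\end{itemize}
\end{proof}

\subsection{The relation given by a reducible member}
Next we apply Proposition \ref{prop: input}(b) to a pencil.

\begin{proposition}\label{prop: pencil}
Let $D$ and $E$ be smooth divisors on $W$ which meet transversally and satisfy $D+E\in\dd$. If $\dd$ is stably rational, then
\[
\cl{D}+\cl{E}-\cl{D\cap E}=\one.
\]
\end{proposition}

\begin{proof}
Let $f$ and $g$ be sections of $\OO_W(D)$ and $\OO_W(E)$ defining $D$ and $E$. By Bertini's theorem, some member $\{h=0\}$ of $\dd$ is smooth and transversal to $D\cap E$. Consider the proper $\Rt$-scheme
\[
\XX=\{fg=th\}\subset W\times\Spec\Rt.
\]
The pencil spanned by $fg$ and $h$ has a smooth member, and $t$ is transcendental over $\CC$. Hence $\XX_\Kt$ is smooth. It is stably rational by Proposition \ref{prop: dichotomy}(a).

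Let $p$ be a closed point of $\XX_\CC=D\cup E$. Trivialize $\OO_W(D)$ and $\OO_W(E)$ near $p$, so that $f$, $g$ and $h$ become functions. There are three cases.
\begin{itemize}
\item If $p\notin D\cap E$, the differential of $fg$ is nonzero at $p$. Thus $\XX$ is smooth over $\Rt$ near $p$.
\item If $p\in D\cap E$ and $h(p)\neq0$, the map $(f/h,g)$ from a neighborhood of $p$ in $W$ to $\Aff^2$ is smooth. Near $p$, the scheme $\XX$ is the inverse image of $\{xy=t\}$.
\item If $p\in D\cap E$ and $h(p)=0$, the map $(f,g,h)$ from a neighborhood of $p$ in $W$ to $\Aff^3$ is smooth. Near $p$, the scheme $\XX$ is the inverse image of $\{xy=tz\}$.
\end{itemize}
By properness, every point of $\XX$ specializes to such a point $p$, so these neighborhoods cover $\XX$. Therefore Proposition \ref{prop: input}(b) applies. The strata are the components of $D$ and of $E$, in codimension $0$, and the components of $D\cap E$, in codimension $1$. This gives the formula.
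\end{proof}

\section{General hypersurfaces with multiple points}
This section proves Theorem \ref{thm: main general}. We fix the following data.
\begin{itemize}
\item Let $G\subset\PP^M$ be a smooth projective variety of dimension $N\geq3$ and degree $e\geq2$, and let $d\geq1$.
\item Let $x_1,\dots,x_N$ be general linear forms on $\PP^M$. By Bertini's theorem, their common zero scheme on $G$ consists of $e$ reduced points $p_1,\dots,p_e$.
\item Let $\pi\colon W\to G$ be the blow-up of these points, and let $E_i\cong\PP^{N-1}$ be the exceptional divisor over $p_i$. Put $E=E_1+\dots+E_e$, and let $s$ be a section of $\OO_W(E)$ defining $E$.
\item For $0\leq m\leq d$, let $V_m\subset H^0(G,\OO_G(d))$ consist of the sections which come from forms of degree $d$ and vanish to order at least $m$ at every $p_i$.
\item Let $\dd_m$ be the linear system on $W$ given by the sections $\pi^*F/s^m$ of $\pi^*\OO_G(d)\otimes\OO_W(-mE)$, where $F\in V_m$.
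\end{itemize}

\subsection{Linear systems on the blow-up}
We need three elementary properties of the systems $\dd_m$.

\begin{proposition}\label{prop: systems}
Let $0\leq m\leq d$.
\begin{itemize}
\item[(a)] The system $\dd_m$ is base point free.
\item[(b)] For each $i$, the linear map
\[
V_m\longrightarrow H^0(E_i,\OO_{E_i}(m)),\qquad F\longmapsto(\pi^*F/s^m)|_{E_i},
\]
is surjective.
\item[(c)] If $m\geq1$ and $D\in\dd_m$, then $D+E\in\dd_{m-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
The $x_j$ generate the ideal sheaf of $\{p_1,\dots,p_e\}$ in $G$. Hence the sections $y_j=\pi^*x_j/s$ have no common zero on $W$, and they restrict to homogeneous coordinates on each $E_i$. Let $\ell$ be a linear form on $\PP^M$ and let $P$ be a form of degree $m$ in $N$ variables. Then $F=\ell^{d-m}P(x_1,\dots,x_N)$ lies in $V_m$, and
\[
\pi^*F/s^m=(\pi^*\ell)^{d-m}P(y_1,\dots,y_N).
\]
\begin{itemize}
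\item[(a)] At any given point of $W$, both factors are nonzero for suitable $\ell$ and $P$.
\item[(b)] Fix $\ell$ with $\ell(p_i)\neq0$. The first factor is then a nonzero constant on $E_i$, and $P$ is arbitrary.
\item[(c)] This follows from $V_m\subset V_{m-1}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Raising the multiplicity}
The next proposition is the main step of the paper.

\begin{proposition}\label{prop: step}
Let $1\leq m\leq d$, and assume that $\dd_{m-1}$ is stably rational. Then:
\begin{itemize}
\item[(a)] The system $|\OO_{\PP^{N-1}}(m)|$ is stably rational.
\item[(b)] The system $\dd_m$ is stably rational.
\end{itemize}
\end{proposition}

\begin{proof}
Let $D\in\dd_m$ be general. By Proposition \ref{prop: systems}(a) and Bertini's theorem, $D$ is smooth and transversal to $E$. Thus $Z_i=D\cap E_i$ is a smooth hypersurface of degree $m$ in $E_i\cong\PP^{N-1}$. It is irreducible because $N\geq3$. We have $\cl{E}=e\cdot\one$, and $D+E\in\dd_{m-1}$ by Proposition \ref{prop: systems}(c). So Proposition \ref{prop: pencil} gives
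\begin{equation}\label{eq: key}
\cl{D}+(e-1)\one=\cl{Z_1}+\dots+\cl{Z_e}.
\end{equation}
\begin{itemize}
\item[(a)] Suppose the contrary. By Proposition \ref{prop: dichotomy}(b), a very general hypersurface of degree $m$ in $E_i$ is not stably rational. Under the surjections of Proposition \ref{prop: systems}(b), proper closed subsets pull back to proper closed subsets of $V_m$. Hence, for a very general $D$, none of $Z_1,\dots,Z_e$ is stably rational. The coefficient of $\one$ in \eqref{eq: key} is then $0$ on the right and at least $e-1>0$ on the left. This is a contradiction.
\item[(b)] By (a) and Proposition \ref{prop: dichotomy}(a), we have $\cl{Z_i}=\one$ for all $i$. Thus \eqref{eq: key} reduces to $\cl{D}=\one$ for a general $D\in\dd_m$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm: general}
Suppose that, for some $1\leq m\leq d$, a very general hypersurface of degree $m$ in $\PP^{N-1}$ is not stably rational. Then a very general hypersurface of degree $d$ in $G$ is not stably rational.
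\end{theorem}

\begin{proof}
Assume that the conclusion fails. By Proposition \ref{prop: dichotomy}(b), applied on $G$, a general hypersurface of degree $d$ in $G$ is stably rational. It avoids $p_1,\dots,p_e$, so it is isomorphic to its inverse image in $W$. Hence $\dd_0$ is stably rational. By Proposition \ref{prop: step}(b) and induction, so are $\dd_1,\dots,\dd_d$. Proposition \ref{prop: step}(a) now shows that a general hypersurface of degree $m$ in $\PP^{N-1}$ is stably rational, contrary to the hypothesis.
\end{proof}

\begin{remark}
The condition $e\geq2$ cannot be dropped: smooth plane cubics are not stably rational, while smooth cubic surfaces in $G=\PP^3$ are rational. For $G=\PP^N$ and $m=d$, the divisor $D$ is the blown-up cone over $Z_1$, and \eqref{eq: key} becomes the trivial identity $\cl{D}=\cl{Z_1}$.
\end{remark}

\section{Application: Hypersurfaces in Grassmannian varieties}
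It remains to check that Grassmannian varieties satisfy the assumptions of Section 4. Theorem \ref{thm: main} is the case $r=2$ of the next statement.

\begin{theorem}\label{thm: Grassmannian}
Let $2\leq r\leq n-2$ and $d\geq1$. Suppose that a very general hypersurface of degree $d$ in $\PP^{r(n-r)-1}_\CC$ is not stably rational. Then neither is a very general hypersurface of degree $d$ in $\Gr_\CC(r,n)$.
\end{theorem}

\begin{proof}
The variety $G=\Gr_\CC(r,n)$ is smooth and projective of dimension $N=r(n-r)\geq4$. Let $v_1,\dots,v_n$ be a basis of $\CC^n$, and put $w=v_5\wedge\dots\wedge v_{r+2}$, with $w=1$ if $r=2$. The vectors $v_1\wedge v_2\wedge w$ and $v_3\wedge v_4\wedge w$ are decomposable, but their sum is not. So $G$ is not a linear subspace in its Pl\"ucker embedding, and its degree is at least $2$. Now apply Theorem \ref{thm: general} with $m=d$.
\end{proof}

Combining Theorem \ref{thm: general} with Proposition \ref{prop: known} gives explicit ranges.

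\begin{corollary}\label{cor: bounds}\leavevmode
\begin{itemize}
\item[(a)] \textup{(\cite[Corollary 1.4]{Y25}.)} A very general hypersurface of degree $d$ in $\Gr_\CC(2,n)$ is not stably rational when $n\geq5$ and $d\geq3+\log_2(n-3)$.
\item[(b)] Let $G\subset\PP^M_\CC$ be a smooth projective variety of dimension $N\geq3$ and degree at least $2$, for instance $\Gr_\CC(r,n)$ with $2\leq r\leq n-2$. For every $d\geq4$, a very general hypersurface of degree $d$ in $G$ is not stably rational.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), use Proposition \ref{prop: known}(a) with $k=2n-6$ and Theorem \ref{thm: Grassmannian}. For (b), use Proposition \ref{prop: known}(b) with $k=N-2$ and Theorem \ref{thm: general}.
\end{proof}

Part (b) contains part (a). We state them separately because (b) depends on the preprints \cite{H26} and \cite{BBPZ26}, whereas everything else proved here depends only on published results.

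\end{document}
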